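\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbf A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\def\eps{\varepsilon}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}

\begin{document}
\title{Descent and limit laws for 3-free Fibonacci sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 3-free Fibonacci sequence is formed by adding the last two terms and removing all factors of 3. As in the $3x+1$ problem, every such sequence with coprime terms appears to end in the same cycle, here $1,1,2$. We study a starting pair chosen uniformly from a large disc. We prove that a) the sequence falls below $Y$ with probability $1-O(Y^{-c})$, b) the pair at which it first does so has a limiting distribution, and c) every given pair is visited with positive limiting probability. In particular, the starting pairs that lead to the cycle $1,1,2$ have a positive natural density, and this density equals one only if there is no exception at all.
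\end{abstract}

\section{Introduction and main results}

We study the 3-free Fibonacci sequences, which Avila and Khovanova \cite{ak} introduced in 2014 as a variant of Conway's subprime Fibonacci sequences \cite{gks}. Each term is the sum of the two preceding terms, divided by the largest possible power of 3. An example is
\[ 4,\ 7,\ 11,\ 2,\ 13,\ 5,\ 2,\ 7,\ 1,\ 8,\ 1,\ 1,\ 2,\ 1,\ 1,\ 2,\ \dots \]
From the third term on no term is divisible by 3, and a common factor of two such consecutive terms is merely carried along. It therefore suffices to consider the set $\Omega$ of pairs $(a,b)$ of coprime positive integers with $3\nmid ab$, and the map
\[ T:\Omega\to\Omega,\qquad T(a,b)=\big(b,\ 3^{-v}(a+b)\big),\quad v=v_3(a+b). \]
Let $|x|$ be the Euclidean norm, and put $\Omega_X=\{x\in\Omega:|x|\le X\}$.

Avila and Khovanova showed that the cycles of length three are those of the form $k,k,2k$. They checked that all starting values up to 1000 lead to such a cycle, gave a probabilistic heuristic, and asked whether this always happens. The difficulty is that of the $3x+1$ problem: a sequence shrinks on average, but it can grow exponentially for arbitrarily long. We do not answer their question. We settle its statistical counterparts, namely whether almost all sequences become small, whether the proportions of the possible outcomes converge, and whether a positive proportion of the sequences reach the known cycle. To our knowledge none of these statements has been proved before.

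Our first theorem concerns descent.

\begin{Theo}\label{descent}
There are constants $c,C>0$ such that for all $X,Y\ge2$,
\[ \#\{x\in\Omega_X:\ |T^kx|>Y \mbox{ for all } 0\le k\le C\log X\}\le CY^{-c}X^2 . \]
\end{Theo}

Hence, for any function $f$ tending to infinity, $\min_k|T^kx|\le f(|x|)$ on a set of natural density one. Call $B\subset\Omega$ {\em almost invariant} if $1_B(x)=1_B(Tx)$ for all but finitely many $x$.

\begin{Theo}\label{limit}
Every almost invariant set $B$ has a natural density
\[ d(B)=\lim_{X\to\infty}\frac{\#(B\cap\Omega_X)}{\#\Omega_X}. \]
\end{Theo}

This applies to the set of pairs whose orbit first enters $\Omega_Y$ at a given point. So the entrance point has a limiting distribution, whose total mass is $1-O(Y^{-c})$. It also applies to the set ${\rm Pre}(y)=\{x: T^kx=y \mbox{ for some }k\ge0\}$ of predecessors of $y$.

\begin{Theo}\label{positive}
For every $y\in\Omega$ we have $d({\rm Pre}(y))>0$.
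\end{Theo}

Say that two pairs belong to the same {\em class} if their orbits meet. Each class is invariant and contains a set ${\rm Pre}(y)$, and only finitely many classes meet $\Omega_Y$. The three theorems therefore give the following.

\begin{Cor}
Every class has a positive natural density, and these densities add up to one. In particular, the pairs whose sequence ends in the cycle $1,1,2$ have a positive natural density. This density equals one if and only if every $x\in\Omega$ leads to that cycle.
\end{Cor}

For the $3x+1$ map, Tao \cite{tao} proved that almost all orbits, in the sense of logarithmic density, attain almost bounded values. Natural densities for one-dimensional maps of this kind are the subject of recent preprints; see \cite{pt} and its references. From \cite{tao} we take the strategy of comparing the dynamics with a random model in total variation, along a geometric sequence of scales. A comparison with a random walk on the logarithmic scale, combined with a nonlattice condition, was used by Kersting, Schweinsberg and Wakolbinger \cite{ksw} to obtain a limit law for the last merger of a coalescent.

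In our case the random model is a product of noncommuting matrices, as in the analysis of a 2-adic gcd algorithm in \cite{dmv}. The main task is to show that the {\em direction} of the pair becomes smoothly distributed, which is a quantitative form of the absolute continuity of a Furstenberg measure. Bourgain \cite{bourgain} constructed absolutely continuous Furstenberg measures by means of spectral gaps, and Hochman and Solomyak \cite{hs} computed dimensions by means of entropy growth. The recent preprint \cite{ac} proves absolute continuity for finitely supported, exponentially separated walks whose entropy exceeds twice the Lyapunov exponent. Our walk has infinite support, and we need both an exponential rate and a lower bound at individual rational directions. We derive these from the flattening lemma of Boutonnet, Ioana and Salehi Golsefidy \cite{bisg}, using the method of Bourgain and Gamburd \cite{bg} and the idea of entropy growth.

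Section 2 introduces the random walk. Section 3 contains the spectral gap, and Section 4 the approximation in total variation. Theorems \ref{descent}, \ref{limit} and \ref{positive} are proved in Sections 5, 6 and 7. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{A random walk in the plane}

Let $\Omega'=\{(a,b)\in\Omega: 3\mid a+b\}$. On $\Omega\setminus\Omega'$ we have $T(a,b)=(b,a+b)$, and this is a bijection onto $\{(a,b)\in\Omega':b>a\}$. So the first return map $S$ of $T$ to $\Omega'$ is equal to $T$ or $T^2$ at each point.

A {\em letter} is a pair $\ell=(v,i)$ with $v\ge1$ and $i\in\{0,1\}$. Put $p_\ell=3^{-v}$, so that $\sum_\ell p_\ell=1$, and
\[ A_{v,0}=\begin{pmatrix}0&1\\3^{-v}&3^{-v}\end{pmatrix},\qquad A_{v,1}=\begin{pmatrix}3^{-v}&3^{-v}\\3^{-v}&1+3^{-v}\end{pmatrix}. \]
The {\em weight} $V=V(w)$ of a word $w=\ell_1\dots\ell_n$ is the sum of its values of $v$. We set
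\[ A_w=A_{\ell_n}\cdots A_{\ell_1},\qquad M_w=A_w^{-1},\qquad p_w=3^{-V}=|\det A_w| . \]
The matrices $M_w$ and $3^VA_w$ have integer entries. With $\Z_3$ denoting the 3-adic integers, let
\[ \cZ=\{(a,b)\in\Z_3^2:\ 3\nmid b,\ 3\mid a+b\},\qquad \cZ^*=\{(a,b)\in\Z_3^2:\ 3\nmid b,\ 3\nmid a+b\}. \]

\begin{Lemma}\label{cyl}
The sets $M_\ell\cZ$ form a partition of $\cZ\setminus\{a+b=0\}$, and $S=A_\ell$ on $\Omega'\cap M_\ell\cZ$. The sets $3^vA_\ell\cZ^*$ are disjoint subsets of $\cZ^*$. For a word $w$ of weight $V$, the sets $M_w\cZ$ and $3^VA_w\cZ^*$ are unions of residue classes modulo $3^{V+1}$, and are invariant under multiplication by units.
\end{Lemma}

\begin{proof}
Let $(a,b)\in\cZ$ and $a+b=3^ve$ with a unit $e$. If $e\equiv-b \pmod 3$, then $A_{v,0}(a,b)=(b,e)$ lies in $\cZ$. If $e\equiv b$, then $A_{v,1}(a,b)=(e,b+e)$ lies in $\cZ$. Both steps can be reversed from any point of $\cZ$, which gives the first claim.

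Next, $3^vA_{v,0}(a,b)=(3^vb,a+b)$ and $3^vA_{v,1}(a,b)=(a+b,a+b+3^vb)$. For $(a,b)\in\cZ^*$ these vectors lie in $\cZ^*$ and reveal the letter. The last claim holds because $\cZ$ and $\cZ^*$ are defined modulo 3, and $3^VA_w$ and $M_w$ are integral.
\end{proof}

In particular, distinct words of the same weight $V$ have disjoint sets $M_w\cZ$, so there are at most $3^V$ of them. Let $\cL\supset\Omega'$ be the set of primitive integer vectors in $\cZ$, taken up to sign. Then $M_w$ is a bijection from $\cL$ onto $\cL\cap M_w\cZ$. We extend $S$ to $\cL\setminus\{(1,-1)\}$ by the formula in Lemma \ref{cyl}.

Let $\A_n=A_w$ for a random word $w$ of length $n$, chosen with probability $p_w$. The eigendirections of the positive matrices $A_{1,1}$ and $A_{2,1}$ are irrational and lie in the different fields $\Q(\sqrt{13})$ and $\Q(\sqrt{85})$. So the walk is proximal and strongly irreducible. It also has an exponential moment. The theorems of Furstenberg and Le Page (see \cite{bq}) then give a number $\gamma$ with the following properties, where $h=\frac32\log3$.

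For every $\eps>0$ there are $c,C>0$ such that for each unit vector $u$, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{ld}
\big|\log\|\A_n\|+\gamma n\big|\le\eps n,\qquad \big|\log|\A_nu|+\gamma n\big|\le\eps n,\qquad \big|\log|\det \A_n|+hn\big|\le\eps n .
\end{equation}
The number $\chi:=h-2\gamma$ is positive. On the circle of directions $\T=\R/\pi\Z$ there is a unique stationary probability measure $\nu$. It has no atoms, $\A_n\theta$ converges in law to $\nu$ for every $\theta$, and $\int E[\log|\A_1u|]\,d\nu=-\gamma$, where $u$ is the unit vector of the given direction. Since the matrices are nonnegative, $\nu$ is carried by the open arc $Q$ of directions in the positive quadrant.

We have $\gamma>0$. Indeed $E[\A_1]=\frac18\left(\begin{smallmatrix}1&5\\2&6\end{smallmatrix}\right)$, so $(1,3)E[\A_1]\le\frac{23}{24}(1,3)$, and hence $E\|\A_n\|\le C(23/24)^n$. Thus
\begin{equation}\label{super}
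h-\chi=2\gamma>0 .
\end{equation}

A matrix $A$ acts on $\T$, and its derivative at the direction of $u$ has modulus $|\det A|\,|u|^2/|Au|^2$. Put $\Lambda_w=\|A_w\|^2/p_w$. The derivatives of $A_w$ and $M_w$ are at most $\Lambda_w$ in modulus. By nonnegativity,
\begin{equation}\label{dist}
|A_w'|\asymp 1/\Lambda_w\quad\mbox{on each compact subarc of $Q$, uniformly in $w$.}
\end{equation}
The numbers $\|A_w\|$, $\|M_w\|$ and $\Lambda_w$ are at most $e^{CV}$. Call a word of length $n$ {\em moderate} if $V\le C_0n$, where $C_0$ is so large that this fails with probability at most $e^{-n}$.

\section{A spectral gap for clusters of words}

Let $n>0$ and $0<a<1$. A set $W$ of at least $e^{an}$ words is an {\em $(n,a)$-cluster} if the matrices $A_w$, $w\in W$, have the same determinant, their common weight satisfies $V\le n/a$, and
\[ \|M_wA_{w'}-I\|\le e^{-an}\quad\mbox{for all } w,w'\in W. \]
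Fix $w_0\in W$ and let $w$ be uniform on $W$. We write $\beta_W$ for the law of $M_{w_0}A_w$, and $\check\beta_W$ for the law of its inverse $M_wA_{w_0}$. For a measure or density $\varphi$, we write $\beta*\varphi=\int g_*\varphi\,\beta(dg)$, where $g_*$ is the push-forward.

By \eqref{super}, typical words come in clusters.

\begin{Lemma}\label{clusters}
There is $a_0>0$ such that the words of length $n$, apart from a set of probability at most $Ce^{-cn}$, can be partitioned into $(n,a_0)$-clusters.
\end{Lemma}

\begin{proof}
By \eqref{ld} with $\eps=a_0$, we may restrict to moderate words with $p_w\le e^{-(h-a_0)n}$ and $\Lambda_w\le e^{(\chi+3a_0)n}$. The matrices $A_w/\sqrt{p_w}$ then lie in a ball of Haar measure $O(e^{(\chi+3a_0)n})$ in the group of matrices of determinant $\pm1$. Cut this ball into $O(e^{(\chi+6a_0)n})$ pieces of diameter at most $ce^{-a_0n}$ in a left invariant metric. Sort the words by piece and by determinant. The groups with fewer than $e^{a_0n}$ words have total probability $O(ne^{(8a_0-2\gamma)n})$. For small $a_0$ this is exponentially small, and the other groups are clusters.
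\end{proof}

The next lemma is an analogue of Haagerup's inequality for free groups \cite{haagerup}.

\begin{Lemma}\label{kesten}
Let $W$ be an $(n,a)$-cluster with $n\ge n_0(a)$, and let $\omega$ be $\check\beta_W*\beta_W$ or $\beta_W*\check\beta_W$. Then $\omega^{*k}(H)\le e^{-akn/7}$ for all $k\ge1$ and all solvable subgroups $H$ of $PSL_2(\Q)$.
\end{Lemma}

\begin{proof}
We use the action of $PGL_2(\Q_3)$ on its tree \cite{serre}, with base vertex $o=[\Z_3^2]$. The vertices at distance $j$ from $o$ are the lines modulo $3^j$. If $M$ is a primitive integer matrix of determinant $\pm3^V$, then $Mo$ has distance $V$ from $o$. The $j$th vertex on the geodesic to $Mo$ is the line spanned modulo $3^j$ by any primitive vector in $M\Z_3^2$.

For $w\in W$ and $0\le j\le V$, let $x_j(w)$ be the vertex at distance $j$ from $o$ towards $M_wo$. Let $y_j(w)$ be the vertex at distance $V-j$ from $o$ towards $A_wo$. By Lemma \ref{cyl}, a prefix of $w$ of weight less than $j$ is determined by its weight and $x_j(w)$. Likewise, a suffix of weight less than $V-j$ is determined by its weight and $y_j(w)$. The longest such prefix and suffix leave at most two letters uncovered. Hence the map $(x_j,y_j)$ is at most $CV^4$-to-one.

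Call a value of $x_j$ or $y_j$ {\em heavy} if its probability under the uniform law on $W$ is at least $|W|^{-1/4}$. Both values are heavy with probability at most $CV^4|W|^{-1/2}\le|W|^{-1/4}$.

Now let $g_i=M_{w_i}^{\pm1}$, $1\le i\le 2k$, with alternating signs and independent uniform $w_i\in W$. Put $z_i=g_1\cdots g_io$, and suppose that $g_1\cdots g_{2k}=1$. Let $j_i$ be the distance from $z_{i-1}$ to the point of the segment $[z_{i-1},z_i]$ nearest to $o$, and fix the numbers $j_i$. The first $j_i$ steps from $o$ towards $g_io$ lead towards $(g_1\cdots g_{i-1})^{-1}o$, so they are determined by the earlier factors. The first $V-j_i$ steps from $o$ towards $g_i^{-1}o$ lead towards $g_{i+1}\cdots g_{2k}o$, so they are determined by the later factors.

Give the index $i$ type 1 if the first of these two paths ends in a vertex that is not heavy. Otherwise give it type 2 if the second one does, and type 3 if both vertices are heavy. Fix the types as well. One type occurs at least $2k/3$ times. Reveal the factors in decreasing order if this is type 2, and in increasing order otherwise. Each index of that type then costs a factor $|W|^{-1/4}$. Summing over the $j_i$ and the types gives
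\[ \omega^{*k}(\{1\})\le(3V+3)^{2k}|W|^{-k/6}\le e^{-akn/7}. \]
Letting $k\to\infty$, we see that convolution by $\omega$ has norm at most $e^{-an/7}$ on $\ell^2$. By Kesten's theorem \cite{kesten59}, a symmetric measure on an amenable group has convolution norm equal to its mass. Apply this to the restriction of $\omega^{*k}$ to $H$.
\end{proof}

We use the following result. Let $G=PSL_2(\R)$, let $P_\delta$ be the uniform probability density on the $\delta$-ball of $G$, and let $H^{(r)}$ be the $r$-neighbourhood of $H$.

\medskip\noindent
{\bf Flattening lemma} (\cite[Lemma 4.1]{bisg}). {\em Given $s_1,s_2>0$, there is $s>0$ such that the following holds for all small $\delta$. Let $\mu$ be a symmetric probability measure on the unit ball of $G$ with $\|\mu*P_\delta\|_2\ge\delta^{-s_1}$. Suppose $\mu*\mu(H^{(r)})\le\delta^{-s}r^{s_2}$ for all $r\ge\delta$ and all proper closed connected subgroups $H$. Then $\|\mu*\mu*P_\delta\|_2\le\delta^s\|\mu*P_\delta\|_2$.}

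\begin{Prop}\label{gap}
For each $a$ there are $c'\in(0,1)$ and $C'\ge1$ with the following property. Let $K\ge C'$ and $n\ge n_0(a,K)$. Let $W$ be an $(n,a)$-cluster, and let $\beta$ be $\beta_W$ or $\check\beta_W$. If the frequencies of $\varphi\in L^2(\T)$ have modulus between $e^{C'n}$ and $e^{Kn}$, then
\[ \|\beta*\varphi\|_2\le e^{-c'n}\|\varphi\|_2 . \]
\end{Prop}

\begin{proof}
Let $U(g)\varphi=|(g^{-1})'|^{1/2}\varphi\circ g^{-1}$ be the unitary representation of $G$ on $L^2(\T)$. On the support of $\beta$ the operators $U(g)$ and $g_*$ differ by $O(e^{-an})$ in norm. There are $O(Kn)$ dyadic ranges of frequencies. So it suffices to bound $\|U(\beta)\varphi\|_2$ for a unit vector $\varphi$ with frequencies of modulus in $[N,2N]$. Put $\delta=N^{-2}$ and $\omega=\check\beta*\beta$. All convolution powers of $\omega$ below have order $O_a(K)$, so they are supported near the identity.

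First we check nonconcentration. A proper closed connected subgroup $H$ has a common complex eigenvector. Hence ${\rm tr}[g,g']=2+O(r)$ for bounded $g,g'\in H^{(r)}$. For $g,g'$ in the support of $\omega^{*2k}$, this trace is rational with denominator at most $3^{16kV}$. So it equals 2 if $r\le Ce^{-20kn/a}$, and then $g$ and $g'$ have a common eigenvector. Fixing one such $g\ne1$, if there is one, we see that the part of the support in $H^{(r)}$ lies in two solvable subgroups. For $r\le e^{-20kn/a}$ and bounded $x$, Lemma \ref{kesten} now gives
\[ \omega^{*k}(xH^{(r)})^2\le\omega^{*2k}(H^{(Cr)})\le2e^{-2akn/7}. \]
Let $k_0=\lceil a\log(1/\delta)/(20n)\rceil$ and $s_2=a^2/140$. For given $r$, take the largest admissible $k$ and condition on the remaining factors. This yields
\[ \omega^{*l}(H^{(r)})\le2e^{an/7}r^{s_2}\qquad(l\ge k_0,\ r\ge\delta). \]
Let $s$ be given by the flattening lemma with $s_1=1/12$, and choose $C'$ so that $2e^{an/7}\le\delta^{-s}$. Since $\|P_\delta\|_2\le C\delta^{-3/2}$, at most $\lceil2/s\rceil$ applications of that lemma give an $l\le C_a(\log N)/n$ with
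\begin{equation}\label{flat}
\|\omega^{*l}*P_\delta\|_2\le\delta^{-1/12}=N^{1/6}.
\end{equation}

Next write $g=kd_rk'$ with rotations $k,k'$ and $d_r={\rm diag}(e^r,e^{-r})$. For bounded $r$, Haar measure is at most $Cr\,dr\,dk\,dk'$. If $e_j$ denotes the Fourier basis, then
\[ \iint|\langle U(kd_rk')\varphi,\varphi\rangle|^2\,dk\,dk'=\sum_{j,j'}|\hat\varphi(j)|^2\,|\hat\varphi(j')|^2\,|\langle U(d_r)e_j,e_{j'}\rangle|^2 . \]
The circle map $f$ induced by $d_r^{-1}$ satisfies $|f''|+|f'''|\ge cr$. By van der Corput's lemma, the last inner product is $O((Nr)^{-1/3})$. So the function $g\mapsto\langle U(g)\varphi,\varphi\rangle$ has $L^2$ norm $O(N^{-1/3})$ on the unit ball. Also $\|U(P_\delta)\varphi-\varphi\|_2\le C\delta N$. By Jensen's inequality for the positive operator $U(\omega)$, and by \eqref{flat},
\[ \|U(\beta)\varphi\|_2^{2l}=\langle U(\omega)\varphi,\varphi\rangle^l\le\langle U(\omega^{*l})\varphi,\varphi\rangle\le CN^{-1/6}. \]
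The claim follows from the bound on $l$.
\end{proof}

We also need a version for singular measures. Let $\cD_r$ be the partition of $\T$ into $2^{\lfloor r/\log2\rfloor}$ equal arcs, and let $|I|$ denote normalized length. For a probability measure $\mu$ on $\T$, put
\[ H_r(\mu)=\sum_{I\in\cD_r}\mu(I)\log\frac{\mu(I)}{|I|},\qquad R_r(\mu)=\log\sum_{I\in\cD_r}\frac{\mu(I)^2}{|I|}. \]
Then $0\le H_r\le R_r\le r$. For $r'\ge r$, the difference $H_{r'}-H_r$ is convex in $\mu$ and lies in $[0,r'-r+1]$.

Grouping the arcs by the value $i$ of $\lceil\log^+(\mu(I)/|I|)\rceil$ writes $\mu$ as a mixture $\sum q_i\mu_i$ of normalized restrictions with $R_r(\mu_i)\le i-\log q_i$. There are at most $r+2$ groups, so
\begin{equation}\label{levels}
\sum_iq_iR_r(\mu_i)\le H_r(\mu)+O(\log (r+2)).
\end{equation}

\begin{Lemma}\label{gain}
In the setting of Proposition \ref{gap}, put $C_1=C'+3$ and
\[ \Psi(x)=x-\frac{c'}K(x-C_1n). \]
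Then $R_{Kn}(\beta*\mu)\le\Psi(R_{Kn}(\mu))$ and $H_{Kn}(\beta*\mu)\le\Psi(H_{Kn}(\mu))+o(n)$, uniformly in $\mu$.
\end{Lemma}

\begin{proof}
Let $x=R_{Kn}(\mu)$, and let $\varphi$ be the convolution of $\mu$ with the Fej\'er kernel of degree $\lfloor e^{Kn}\rfloor$. Then $\|\varphi\|_2^2\le Ce^x$ and $\exp R_{Kn}(\beta*\mu)\le C\|\beta*\varphi\|_2^2$. The part of $\varphi$ with frequencies below $e^{C'n}$ has squared norm $O(e^{C'n})$. Proposition \ref{gap} therefore gives
\[ R_{Kn}(\beta*\mu)\le\min\{x,\ \max(x-2c'n,\ C'n)\}+O(1). \]
For $0\le x\le Kn$ and large $n$ this is at most $\Psi(x)$. The second claim follows from \eqref{levels} and convexity, because $\Psi$ is affine and increasing.
\end{proof}

\section{An approximation in total variation}

Identify the nonzero vectors $u$, up to sign, with the points $(\theta,t)$ of $\T\times\R$. Here $\theta$ is the direction and $t=\log|u|$ is the {\em level}. Densities are taken with respect to $d\theta\,dt$, and $P=\sum_\ell p_\ell(A_\ell)_*$ is the transition operator of the walk on densities.

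Fix smooth probability densities $\rho$ and $\kappa$ supported in $[-1,1]$, with $\rho$ even. For $N\ge1$, let $\phi_{N,u}$ be the translate of $N\rho(N\theta)\kappa(t)$ by $u$.

\begin{Prop}\label{tv}
There are $\tau\in(0,\chi/8]$ and $c>0$ such that for all $u$ and $n$, and all $N,N'\in[e^{\tau n/8},e^{\tau n}]$,
\begin{equation}\label{tveq}
\big\|P^n\phi_{N,u}-E[\phi_{N',\A_nu}]\big\|_1\le Ce^{-cn}.
\end{equation}
\end{Prop}

We first transfer this estimate to the integers. For $B\subset\cL$ put $\langle B,F\rangle=\sum_{x\in B}|x|^{-2}F(x)$, and define the local density
\[ D^B_N(u)=\min\{\langle B,\phi_{N,u}\rangle,\ C_2\}. \]
The constant $C_2$ is so large that the truncation has no effect when $N\le|u|$. In that range, $D_N^B$ has Lipschitz constant $O(N)$ in $\theta$ and $O(1)$ in $t$.

\begin{Cor}\label{step}
There is $\alpha>0$ with the following property. Let $u$ have level $t$, with $t$ large. Let $\alpha t/2\le n\le\alpha t$, and let $N$ and $N'$ lie in $\mathcal N_t:=[e^{\alpha\tau t/8},e^{\alpha\tau t/2}]$. Let $B,B'\subset\cL$. Suppose that $x\in B$ implies $S^nx\in B'$ whenever $x,Sx,\dots,S^nx$ are defined and have level at least $t/2$. Then
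\[ D^B_N(u)\le E[D^{B'}_{N'}(\A_nu)]+Ce^{-ct}. \]
If the converse implication also holds, then the two expressions differ by $O(e^{-ct})$.
\end{Cor}

\begin{proof}
Lebesgue measure in the plane is $|u|^2\,d\theta\,dt$, and $p_w=|\det A_w|$. Substituting $x=M_wy$ therefore gives, for each word $w$ of length $n$, the exact identity
\begin{equation}\label{exact}
\sum_{x\in\cL\cap M_w\cZ}|x|^{-2}F(x)\,1_{B'}(S^nx)=\langle B',\ p_w(A_w)_*F\rangle .
\end{equation}

The part of $\cZ$ not covered by the sets $M_w\cZ$ with $w$ moderate has Haar measure at most $e^{-n}$. It is a union of residue classes to a modulus $q\le3^{C_0n+1}$. If $\alpha$ is small, then $q\le|u|/N$. Covering the support of $\phi_{N,u}$ by squares of side $q$, we see that this part contributes $O(e^{-n})$ to $D_N^B(u)$.

Again for small $\alpha$, the orbits that follow moderate words stay at levels between $t/2$ and $2t$. In view of \eqref{exact}, it remains to bound $\langle B',F\rangle$ for
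\[ F=\sum_{w\ {\rm moderate}}p_w\big((A_w)_*\phi_{N,u}-\phi_{N',A_wu}\big). \]
This function has Lipschitz constant $O(e^{Cn})$, and $\|F\|_1\le Ce^{-cn}$ by Proposition \ref{tv}. Compare each term of $\langle B',|F|\rangle$ with the integral over a unit square. This gives the bound $C\|F\|_1+Ce^{Cn-t/2}$, which is $O(e^{-ct})$ for small $\alpha$.
\end{proof}

The proof of Proposition \ref{tv} needs two lemmas.

\begin{Lemma}\label{dim}
We have $H_r(\nu)=o(r)$ as $r\to\infty$.
\end{Lemma}

\begin{proof}
Fix a large $K$. By stationarity and Lemma \ref{clusters}, $\nu$ is a mixture of the measures $(A_{w_0})_*(\beta_W*\nu)$, up to a part of mass $o(1)$. Discarding another part of mass $o(1)$, we may assume $\Lambda_{w_0}=e^{\chi n+o(n)}$.

By \eqref{dist}, all but $o(1)$ of the mass of $\beta_W*\nu$ lies on an arc where $|A_{w_0}'|=e^{-\chi n+o(n)}$. The image of this arc meets $e^{o(n)}$ members of $\cD_{\chi n}$. Hence
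\[ (H_{(\chi+K)n}-H_{\chi n})\big((A_{w_0})_*(\beta_W*\nu)\big)\le H_{Kn}(\beta_W*\nu)+o(n). \]
By convexity and Lemma \ref{gain},
\[ H_{(\chi+K)n}(\nu)\le H_{\chi n}(\nu)+\Psi(H_{Kn}(\nu))+o(n). \]
For $\lambda=\limsup H_r(\nu)/r$ this gives $(\chi+K)\lambda\le(\chi+K)\lambda-c'(\lambda-C_1/K)$. So $\lambda\le C_1/K$, and $K$ is arbitrary.
\end{proof}

In the next lemma, $1$ denotes the constant density on $\T$.

\begin{Lemma}\label{bounded}
{\em (i)} There are sets $\cW_m$ of words of length $m$, of probability $1-o(1)$, on which $p_w=e^{-hm+o(m)}$ and $\Lambda_w=e^{\chi m+o(m)}$, and such that $\sum_{w\in\cW_m}p_w(A_w)_*1\le e^{o(m)}$ everywhere.

{\em (ii)} For each $\eps>0$ there is $c>0$ such that, after a set of words of length $n$ of probability $O(e^{-cn})$ has been removed, $\sum_wp_w(A_w)_*1\le e^{\eps n}$ everywhere.
\end{Lemma}

\begin{proof}
(i) Let $\theta_w$ be the direction of the long axis of the image of the unit disc under $A_w$. Then
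\[ (A_w)_*1(\theta)\le\frac{C\Lambda_w}{1+\Lambda_w^2|\theta-\theta_w|^2}. \]
Fix $\eps>0$ and put $\delta=e^{(2\eps-\chi)m}$. Call $I\in\cD_{\chi m}$ light if $\nu(I)\le e^{\eps m}|I|$. By Lemma \ref{dim} and Markov's inequality, the light arcs carry mass $1-o(1)$.

Let $\xi$ have law $\nu$. Keep the words $w$ for which $|\log p_w+hm|$ and $|\log\Lambda_w-\chi m|$ are at most $\eps m$, and for which, with probability at least $1/2$, the point $A_w\xi$ lies in a light arc and within distance $\delta$ of $\theta_w$. By stationarity and \eqref{ld}, these words have probability $1-o(1)$. Those with $\theta_w$ in a given arc of length $\delta$ have probability at most $Ce^{\eps m}\delta$. Summing over such arcs gives
\[ \sum_wp_w(A_w)_*1\le Ce^{\eps m}\delta\sum_{j\ge0}\frac{e^{(\chi+\eps)m}}{1+j^2}\le Ce^{4\eps m}. \]
Now let $\eps$ tend to zero slowly.

(ii) Fix a large $m$ and cut the word into blocks of length $m$. Label a block by $*$ if it lies in $\cW_m$. Label every other block, including a final incomplete one, by the block itself. Given the labels, the mean of $(A_w)_*$ is a product of positive operators. Their norms on $L^\infty$ are at most $e^{o(m)}$ for the label $*$, and at most $\Lambda_{w'}$ for a label $w'$.

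The logarithms of these bounds are independent and have an exponential moment. For a complete block their mean is $o(m)$, because $E[(\log\Lambda_{w'})^2]=O(m^2)$ and $\cW_m$ has probability $1-o(1)$. Choose $m$ so that the mean is below $\eps m/2$, and apply Cram\'er's bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tv}]
We first prove the following statement. For each $\sigma\in(0,\chi/8]$ there is $\eta(\sigma)>0$ such that, for every $\eps>0$, the bound \eqref{tveq} holds with $c=c(\sigma,\eps)$ when
\begin{equation}\label{range}
e^{\eps n}\le N\le e^{\eta(\sigma)n},\qquad e^{\sigma n}\le N'\le e^{\chi n/8}.
\end{equation}

Let $k=\lfloor\zeta n\rfloor$, where $\zeta=\zeta(\sigma)$ is small. Let $c'$ and $C'$ be the constants of Proposition \ref{gap} for $a_0$, and put $\eta=\eta(\sigma)=c'\zeta/4$. Let $F$ be the part of $P^{n-k}\phi_{N,u}$ that comes from the moderate words retained in Lemma \ref{bounded}(ii), applied with $\eta$. The omitted part has mass $O(e^{-cn})$. The function $F$ is bounded by $Ce^{2\eta n}$, has Lipschitz constant $O(e^{Cn})$, and is supported on a range of levels of length $O(n)$. Also $\|\partial_tF\|_1\le C$, since linear maps commute with scaling.

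Use de la Vall\'ee Poussin kernels in $\theta$, which are bounded in $L^1$, to write $F=F_0+F_1+F_2$. Here $F_0$ has frequencies $O(e^{C'k})$, the frequencies of $F_1$ lie between $e^{C'k}$ and $e^{Kk}$, and $K=K(\zeta)$ is so large that $\|F_2\|_1\le Ce^{-n}$.

An element in the support of $\beta_W$, for a $(k,a_0)$-cluster $W$, changes levels by $O(e^{-a_0k})$. Applying Proposition \ref{gap} at each level, we get
\[ \|\beta_W*F_1\|_1\le Cne^{-c'k+2\eta n}+Ce^{-a_0k}\|\partial_tF_1\|_1\le Ce^{-cn}. \]
Push-forwards preserve the $L^1$ norm, so Lemma \ref{clusters} gives $\|P^kF_1\|_1\le Ce^{-cn}$.

For moderate words of length $k$ we have $\|\partial_\theta(A_w)_*F_0\|_1\le Ce^{Ck}$, and we choose $\zeta$ so that this is $O(e^{\sigma n/2})$. It follows that convolution in $\theta$ with $N'\rho(N'\theta)$ changes $P^n\phi_{N,u}$ by $O(e^{-cn})$ in $L^1$.

The result of this convolution is $E[\phi_{N',\A_nu'}]$. Here $u'$ is independent of $\A_n$, has the level of $u$, and has a direction within $1/N$ of that of $u$. By \eqref{ld}, outside an event of exponentially small probability, the directions of $\A_nu$ and $\A_nu'$ differ by $O(e^{-\chi n/2})$ and their levels differ by $O(e^{\eps n/2}/N)$. This proves \eqref{tveq} in the range \eqref{range}.

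Now put $\tau=\min\{\eta(\chi/8),\chi/8\}$. Let $N_1=e^{\chi n/8}$ and $N_0=e^{n\min\{\eta(\tau/8),\tau\}}$. The statement just proved applies to the three pairs $(N,N_1)$, $(N_0,N_1)$ and $(N_0,N')$. The triangle inequality completes the proof.
\end{proof}

\section{Proof of Theorem 1}

We may assume that $Y$ is large and that $\kappa(0)>0$. Let
\[ B_j=\{x\in\Omega':\ |S^ix|>Y\mbox{ for }0\le i\le j\}. \]
Let $\Delta(t)$ be the supremum of $D_N^{B_j}(u)$ over all $u$ of level $t$, all $N\in\mathcal N_t$ and all $j\ge2t/\gamma$. Then $\Delta(t)=0$ for $t\le\log Y-1$.

Put $N_t=e^{\alpha\tau t/4}$, which lies in $\mathcal N_{t'}$ for $t/2\le t'\le2t$. Apply Corollary \ref{step} with $n=\lfloor\alpha t\rfloor$, $B=B_j$, $B'=B_{j-n}$ and $N'=N_t$. With probability $1-O(e^{-ct})$, the level $t'$ of $\A_nu$ lies in $[t/2,t-\gamma n/2]$, and then $j-n\ge2t'/\gamma$. Thus
\[ \Delta(t)\le\sup_{t/2\le t'\le t-1}\Delta(t')+Ce^{-ct}. \]
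Iterating down to the level $\log Y-1$ gives $\Delta(t)\le CY^{-c}$ for all $t$.

Integrate over the direction of $u$ and sum over levels. For $j=\lceil(2/\gamma)\log(2X)\rceil$, we find that $B_j$ has at most $CY^{-c}X^2$ points of norm at most $2X$. Each step of $S$ consists of at most two steps of $T$, and $T$ maps $\Omega_X\setminus\Omega'$ injectively into $\Omega'\cap\Omega_{2X}$. The theorem follows. \qed

\section{Proof of Theorem 2}

Let $B$ be almost invariant. Let $\tilde B$ be the set of $x\in\cL$ whose $S$-orbit enters $\Omega'$, and does so at a point of $B$. Then $1_{\tilde B}(x)=1_{\tilde B}(Sx)$ whenever $x$ and $Sx$ are both large. For $u=(\theta,t)$ put
\[ f(u)=D^{\tilde B}_{N_t}(u)\quad(t\ge0),\qquad f(u)=0\quad(t<0), \]
and let $g(u)=f(u)-E[f(\A_1u)]$. In this section the constants $C$ may depend on $B$ and $\kappa$.

\begin{Lemma}\label{harm}
We have $g=0$ for $t<-1$, and $|g(u)|\le Ce^{-ct}$. There is a function $\epsilon(\delta)$, tending to zero with $\delta$, such that
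\[ |f(u)-f(u')|\le\epsilon(\delta)+Ce^{-ct} \]
for all $u,u'\in\bar Q\times\R$ at distance at most $\delta\le1$. For directions in a compact subarc of $Q$, one can take $\epsilon(\delta)=C\delta$.
\end{Lemma}

\begin{proof}
The first claim holds because $\|A_\ell\|\le2$. For the others let $t$ be large, and put $n=\lfloor2\alpha t/3\rfloor$ and $D=D^{\tilde B}_{N_t}$. By Corollary \ref{step},
\begin{equation}\label{fD}
f(u')=E[D(\A_nu')]+O(e^{-ct})
\end{equation}
for all $u'$ with level in $[3t/4,t+1]$. Also $f(u)=E[D(\A_{n+1}u)]+O(e^{-ct})$. Averaging \eqref{fD} over $u'=\A_1u$ gives the bound on $g$.

Next, \eqref{fD}, \eqref{ld} and the Lipschitz bounds for $D$ give
\[ |f(u)-f(u')|\le C\,E\big[\min\{1,\ |\log|\A_nu|-\log|\A_nu'||\}\big]+Ce^{-ct}. \]
Nonnegative matrices preserve coordinatewise inequalities $e^{-\eps}u\le u'\le e^\eps u$. This proves the claim on compact subarcs. The general case follows, because the first letter of the form $(v,1)$ maps $\bar Q$ into $Q$.
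\end{proof}

Let $\Phi=\iint g\,d\nu\,dt$. Let $\xi$ be a unit vector, independent of the walk, whose direction has law $\nu$. Write $\A_k\xi=(\theta_k,\sigma_k)$, so that $\theta_k$ also has law $\nu$. Integrate the identity
\[ f(u)-E[f(\A_ku)]=\sum_{j<k}E[g(\A_ju)] \]
over $\{t\le s\}$ against the invariant measure $\nu\times dt$. We may take $c\le1/2$ in Lemma \ref{harm}, and then $E|g(\A_ju)|\le C^{j+1}e^{-ct}$. We obtain the flux identity
\begin{equation}\label{flux}
E\bigg[\int_{s+\sigma_k}^sf(\theta_k,t)\,dt\bigg]=k\Phi+O(C^ke^{-cs}).
\end{equation}

The next step is the Choquet--Deny argument of Markov renewal theory \cite{kesten74}.

\begin{Lemma}\label{const}
As $t\to\infty$, we have $f(\theta,t)\to\Phi/\gamma$ uniformly for $\theta\in\bar Q$.
\end{Lemma}

\begin{proof}
By Lemma \ref{harm}, every sequence $s\to\infty$ has a subsequence along which $f(\theta,t+s)$ converges locally uniformly on $\bar Q\times\R$. The limit $f_*$ is bounded and uniformly continuous, and $f_*(u)=E[f_*(\A_1u)]$. The martingale $f_*(\A_nu)$ converges in $L^2$. Hence for every fixed word $w$,
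\[ f_*(A_w\A_nu)-f_*(\A_nu)\to0\quad\mbox{in }L^2 . \]

Let $A=A_{v,1}$, with leading eigenvalue $\lambda_v$. The distance between $A^{k+1}u$ and $\lambda_vA^ku$ in $\T\times\R$ tends to zero as $k\to\infty$, uniformly for directions in $\bar Q$. It follows that $f_*(\lambda_v\A_nu)-f_*(\A_nu)\to0$ in $L^2$. Taking expectations gives $f_*(\lambda_vu)=f_*(u)$.

The numbers $\lambda_1=(5+\sqrt{13})/6$ and $\lambda_2=(11+\sqrt{85})/18$ lie in different quadratic fields, and no nonzero power of either is rational. So their logarithms are incommensurable, and $f_*$ does not depend on $t$. Since $\A_n\theta$ converges in law to $\nu$, it does not depend on $\theta$ either. Finally, \eqref{flux} with $k=1$ shows that the constant is $\Phi/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Integrate Lemma \ref{const} against a continuous function $\varphi$ with compact support in $Q$. This gives
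\[ \sum_{x\in B\cap\Omega'}|x|^{-2}\varphi(\theta(x))\,\kappa(\log|x|-t)\ \to\ \frac\Phi\gamma\int\varphi\,d\theta . \]
Averaging over a long range of $t$ shows that $\Phi$ does not depend on $\kappa$. Hence the measures $X^{-2}\sum_{x\in B\cap\Omega'}\delta_{x/X}$ converge vaguely on the open quadrant to $\Phi/\gamma$ times Lebesgue measure. They are dominated by the corresponding measures for $\Z^2$, so they converge on all bounded Jordan measurable subsets of the quadrant.

The points of $B\setminus\Omega'$ are counted through the area preserving map $(a,b)\mapsto(b,a+b)$. Altogether $X^{-2}\#(B\cap\Omega_X)\to\pi\Phi/(2\gamma)$. Since $X^{-2}\#\Omega_X$ tends to a positive constant, $d(B)$ exists and is a positive multiple of $\Phi$.
\end{proof}

\section{Proof of Theorem 3}

We show that density zero would force a power saving, whereas every pair has almost quadratically many predecessors. Let $J$ be the arc of directions of pairs $(a,b)$ with $1\le a/b\le27$, and let $J_0$ be the subarc where $2\le a/b\le26$.

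If $M_w$ maps the direction $\theta$ of $x$ into $J$, then \eqref{dist} gives
\begin{equation}\label{back}
|M_w'(\theta)|\asymp\Lambda_w,\qquad |M_wx|^2\asymp3^{V(w)}\Lambda_w^{-1}|x|^2 .
\end{equation}
Let $d_{\theta,r}$ be the symmetric matrix with eigenvalue $e^{r/2}$ in the direction $\theta$ and determinant one. Estimating the images of its two eigenvectors, we see that in the same situation
\begin{equation}\label{near}
\|\sqrt{p_w}\,M_w\,d_{\theta,r}\|\le C\exp\big(|\log\Lambda_w-r|/2\big).
\end{equation}

\begin{Lemma}\label{cheap}
For all $\theta\in J$ and $r\ge1$ there are at least $e^r$ words $w$ with $M_w\theta\in J_0$, $\Lambda_w\asymp e^r$ and $V(w)\le Cr$. Moreover, $\nu([\theta-\delta,\theta+\delta])\ge c\delta^C$ for $0<\delta\le1$.
\end{Lemma}

\begin{proof}
In the coordinate $s=a/b$, the matrix $M_{v,0}$ acts by $s\mapsto s'=3^v/s-1$. For $1\le s\le27$ there are two values of $v$ with $2\le s'<26$, and both lie between 1 and 5. In the metric $ds/s$, the map expands by the factor $1+1/s'\in[27/26,3/2]$. Repeat this binary choice until the total expansion first exceeds $e^r$. This takes between $r/\log(3/2)$ and $Cr$ steps, which proves the first claim.

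For the second, take a compact arc $J'$ with $J\subset J'\subset Q$ and $\nu(J')\ge1/2$. Then $A_wJ'$ contains $\theta$, has length $O(e^{-r})$, and has $\nu$-measure at least $p_w/2$.
\end{proof}

\begin{Lemma}\label{saving}
If $B$ is almost invariant and $d(B)=0$, then for some $c>0$ the set $B\cap\Omega'$ has $O(X^{2-c})$ points of norm at most $X$ with direction in $J$.
\end{Lemma}

\begin{proof}
We have $\Phi=0$. Apply \eqref{flux} with $k$ a small multiple of $s$. Then $\sigma_k\le k$ always, and $\sigma_k\le-1$ with probability $1-O(e^{-cs})$. Since $f$ is nonnegative and bounded,
\[ \int_{s-1}^s\int f\,d\nu\,dt\le Ce^{-cs}. \]
Let $\theta\in J$ and $z=f(\theta,s)$. By Lemma \ref{harm}, either $z\le Ce^{-cs}$, or $f\ge z/2$ within distance $cz$ of $(\theta,s)$. In the second case Lemma \ref{cheap} gives $z^C\le Ce^{-cs}$. So $f(\theta,s)$ is exponentially small in $s$, uniformly on $J$. Integrate over $J$ and sum over levels.
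\end{proof}

For the lower bound we build predecessors in blocks of about $m$ letters. Fix a small $\eps>0$. In what follows $c$ and $C$ do not depend on $\eps$ or $m$, and $o(\cdot)$ refers to $m\to\infty$.

Consider the function $\sum_{w\in\cW_m}p_w(A_w)_*1_{J_0}$. It is at most $e^{o(m)}$, and its integral over $J$ is bounded below because $\nu(J)>0$. Each of its terms is at most $p_w\Lambda_w=e^{-2\gamma m+o(m)}$. Hence, for a suitable choice of the error term, the set
\[ G_m=\big\{\theta\in J:\ M_w\theta\in J_0\mbox{ for at least $e^{2\gamma m-o(m)}$ words }w\in\cW_m\big\} \]
has measure at least $e^{-o(m)}$. The next lemma says that nearly every direction can be moved into $G_m$ at small cost.

\begin{Lemma}\label{good}
Put $k=\eps m$. There are absolute constants $L,\delta>0$ such that, for large $m$, the following holds for all $\theta\in J$ outside a set $E$ of measure at most $e^{-\delta k}$. There is a word $w_1$ with $V(w_1)\le Ck$, $\Lambda_{w_1}\asymp e^{Lk}$ and $M_{w_1}\theta\in G_m$.
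\end{Lemma}

\begin{proof}
The set $E$ where this fails is a union of at most $e^{Cm}$ arcs. Suppose that $|E|>e^{-\delta k}$. Choose an arc $I\subset J$ of length $ce^{-k}$ with $|E\cap I|\ge c|E||I|$. Lemma \ref{cheap} gives $e^k$ words with $M_wI\subset J$ and $\Lambda_w\asymp e^k$. By \eqref{near} and the pigeonhole principle, they contain a $(k,a)$-cluster $W$ for an absolute $a>0$.

Let $E_0=M_{w_0}(E\cap I)$, so that $|E_0|\ge c|E|$, and let $\psi=\check\beta_W*1_{E_0}$. Then
\[ \{\psi>0\}=\bigcup_{w\in W}M_w(E\cap I)\subset J. \]
For large $K=K(\eps)$, the frequencies of $1_{E_0}$ above $e^{Kk}$ contribute at most $e^{-k}$ in $L^2$. Those below $e^{C'k}$ give a function with Lipschitz constant $O(e^{2C'k})$. Put $L=2C'+2$. By Proposition \ref{gap}, there is a function $\bar\psi$, constant on the arcs of $\cD_{(L-1)k}$, with $\|\psi-\bar\psi\|_2\le Ce^{-c'k}$.

If $\psi$ vanished on a proportion at least $e^{-c'k}$ of each of these arcs, we would get $\|\bar\psi\|_2\le Ce^{-c'k/2}$, and so $|E_0|\le Ce^{-c'k/2}$. With $\delta=c'/3$ this is impossible. So on some arc $I'\in\cD_{(L-1)k}$, the function $\psi$ vanishes on a proportion less than $e^{-c'k}$.

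The midpoint of $I'$ lies in $J$. Lemma \ref{cheap} therefore gives a word $w'$ of weight $O(k)$ with $A_{w'}J\subset I'$ and $\Lambda_{w'}\asymp e^{(L-1)k}$. The set $A_{w'}G_m$ fills a proportion at least $e^{-o(m)}$ of $I'$, so it meets $\{\psi>0\}$. Thus $M_{w'}M_w\theta\in G_m$ for some $\theta\in E$ and $w\in W$. The word $w_1=w'w$ contradicts the definition of $E$.
\end{proof}

We now define a Markov chain on $J$. Let $r=\chi m+Lk+o(m)$. Call an arc $I\in\cD_r$ that meets $J$ {\em good} if it contains a point $\theta\in J\setminus E$, and {\em bad} otherwise. For a good arc, fix such a $\theta$ and its word $w_1$. Let $W_I$ consist of the words $ww_1$ with $w\in\cW_m$ and $M_wM_{w_1}\theta\in J_0$. For a bad arc, take $W_I$ from Lemma \ref{cheap}, with $r-C$ in place of $r$.

Choose the error term in $r$ so that all these words have $\Lambda_w\le ce^r$ with $c$ small. Then $M_wI\subset J$. Passing to a subset, we may also assume that the weight is constant on each $W_I$. For all $w\in W_I$ we have
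\[ \Lambda_w=e^{r+o(m)},\qquad V(w)\le Cr,\qquad |W_I|\ge e^{c_0r}, \]
with an absolute $c_0>0$. If $I$ is good and $x$ has its direction in $I$, then by \eqref{back}
\begin{equation}\label{eff}
|W_I|\ge e^{(2\gamma-\eps)m},\qquad |M_wx|^2\le e^{(2\gamma+C\eps)m}|x|^2 .
\end{equation}

From $\theta\in I\cap J$, the chain moves to $M_w\theta$ with $w$ uniform on $W_I$. Since the weight is constant on $W_I$, different sequences of choices from a given starting point produce different concatenated words. Fix a starting point in $J$, and let $\mu_i$ be the law of the chain at time $i$.

\begin{Lemma}\label{chain}
There are arbitrarily large $m$ such that, for infinitely many $n$, the expected number of visits to bad arcs before time $n$ is at most $\eps n/2$.
\end{Lemma}

\begin{proof}
Fix integers $j,l\ge1$ and write $\Gamma_i=H_{(j+l)r}(\mu_i)-H_{jr}(\mu_i)$. We claim that, uniformly in $i$,
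\begin{equation}\label{two}
H_{lr}(\mu_{i+j})\le\Gamma_i+o(m),\qquad\mbox{and}\qquad H_{lr}(\mu_{i+j})\le\Psi(\Gamma_i)+o(m)\ \mbox{ if }l=Kj .
\end{equation}
Here $K$ is a large integer, and $\Psi$ is the function of Lemma \ref{gain} with $n=jr$ and absolute constants $c'$ and $C_1$.

Fix $I_*\in\cD_{jr}$. Let $q(w)$ be the largest probability, over starting points in $I_*\cap J$, that $j$ steps of the chain produce the word $w$. If $q(w)>0$, then $e^{-Cjr}\le q(w)\le e^{-c_0jr}$. After fewer than $j$ steps, the image of $I_*$ has length $O(e^{-r})$ and meets boundedly many arcs of $\cD_r$. Hence $\sum_wq(w)\le C^j$.

These words have $\Lambda_w=e^{jr+o(m)}$. So \eqref{near}, with $jr$ in place of $r$, holds with the bound $e^{o(m)}$ for one point $\theta\in I_*$, and therefore for all of them. In particular $|M_w'|=e^{jr+o(m)}$ on $I_*$. Put $a=\min\{c_0/5,1/C\}$ and fix $\theta\in I_*$. Sort the words by determinant, by the dyadic size of $q(w)$, and by the matrix in \eqref{near}, up to precision $e^{-ajr-o(m)}$. This gives at most $e^{3ajr+o(m)}$ groups. Those with fewer than $e^{ajr}$ words have total $q$-mass $o(1)$, and the others are $(jr,a)$-clusters $W$.

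Now start the chain from a law $\mu$ on $I_*\cap J$. Its law $\mu'$ after $j$ steps is, apart from mass $o(1)$, dominated by $2\sum_Wq(W)\,\check\beta_W*(M_{w_0})_*\mu$. Therefore
\[ H_{lr}(\mu')\le\max_WR_{lr}\big(\check\beta_W*(M_{w_0})_*\mu\big)+o(m), \]
and moreover
\[ R_{lr}\big((M_{w_0})_*\mu\big)\le R_{(j+l)r}(\mu)-jr+o(m). \]
Convolution with $\check\beta_W$ increases $R_{lr}$ by at most $O(1)$, and for $l=Kj$ Lemma \ref{gain} applies. Decompose $\mu_i$ into its conditional laws on the arcs $I_*$, and decompose each of these by \eqref{levels} at scale $(j+l)r$. The average of $R_{(j+l)r}(\mu)-jr$ over the resulting pieces $\mu$ is at most $\Gamma_i+o(m)$. The convexity of $H_{lr}$ now gives \eqref{two}.

For each $m$, choose a sequence $n\to\infty$ along which $(nr)^{-1}\sum_{i<n}H_{jr}(\mu_i)$ converges for every $j$. Then choose a sequence $m\to\infty$ along which these limits converge to numbers $e_j\in[0,j]$. By \eqref{two},
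\[ e_{j+l}\ge e_j+e_l,\qquad e_{Kj}\le\Big(1-\frac{c'}K\Big)(e_{(K+1)j}-e_j)+\frac{c'C_1j}K . \]
By the first inequality, $e_j/j$ converges to its supremum $\lambda$. The second then gives $\lambda\le C_1/K$ for all large $K$. So $e_1=0$.

The union $E'$ of the bad arcs has measure $O(e^{-\delta\eps m})$, and
\[ \mu_i(E')\le\frac{H_r(\mu_i)+\log2}{\log(1/|E'|)} . \]
Since $e_1=0$, the average of the right-hand side over $i<n$ tends to zero along our sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $y=(b,e)\in\Omega$. For large $v$, the pair $(3^ve-b,b)$ lies in $\Omega'$ and is mapped to $y$. Applying a suitable $M_{v',0}$ to it, we obtain $y'\in{\rm Pre}(y)\cap\Omega'$ with direction in $J$. Start the chain from this direction, and take $m$ and $n$ from Lemma \ref{chain}.

With probability at least $1/2$, at most $\eps n$ of the first $n$ steps start in a bad arc. By \eqref{eff}, each such path has probability at most $e^{-(2\gamma-C\eps)mn}$. A step from a bad arc multiplies the norm by at most $e^{Cm}$. So there are at least $\frac12e^{(2\gamma-C\eps)mn}$ words $w$, of length at most $Cmn$, for which $M_wy'$ has direction in $J$ and
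\[ |M_wy'|^2\le e^{(2\gamma+C\eps)mn}|y'|^2=:X^2 . \]
All these points lie in ${\rm Pre}(y)\cap\Omega'$. By Lemma \ref{cyl}, the point $M_wy'$ and the length of $w$ determine $w$.

Hence, for arbitrarily large $X$, the set ${\rm Pre}(y)\cap\Omega'$ has at least $X^{2-C\eps}$ points of norm at most $X$ with direction in $J$. As $\eps$ is arbitrary, Lemma \ref{saving} shows that $d({\rm Pre}(y))>0$.
\end{proof}

\end{document}
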